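\documentclass[10pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathcal R}
\newcommand{\M}{\mathcal M}
\newcommand{\reals}{\mathbb R}
\newcommand{\ms}{\mu^*}
\newcommand{\mt}{\tilde\mu_t}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Plug-In Codes Fail and Almost Plug-In Codes Succeed:\\ The Case of General Exponential Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study prequential codes relative to an arbitrary regular $k$-parameter exponential family $\M$ that need not contain the distribution $P$ of the data. We prove that, for almost all $P$ in any exponential family with the same sufficient statistic, every plug-in code has redundancy at least $\frac12\tr(I\Sigma_P)\ln n-O(1)$, where $I$ is the Fisher information and $\Sigma_P$ the covariance of the statistic. This bound is attained. We also characterize the models in which some plug-in code always achieves the optimal $\frac k2\ln n+O(1)$. In all other models, the $t$-th prediction of an optimal code cannot stay within distance $o(1/t)$ of $\M$. Distance $O(1/t)$ is enough, without further conditions on $\M$: a squashed ML code is optimal whenever $P$ has finite variance, a variant of it is optimal on every individual sequence, bounded or not, and mixtures of just two elements of $\M$ are optimal whenever $P$ has a mean in the parameter space.
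\end{abstract}

\section{Introduction}
We settle two open problems of Gr\"unwald \cite{G07} for all regular exponential families. Both concern \emph{prequential} codes \cite{R84,D84}, which encode each outcome with a distribution computed from the earlier outcomes. If that distribution always belongs to the model $\M$, the code is a \emph{plug-in} code. The standard example plugs in the maximum likelihood (ML) estimator.

When the data come from an element of a $k$-parameter model, the ML plug-in code has the optimal redundancy $\frac k2\ln n+O(1)$. Bayesian codes retain this guarantee for data from $P\notin\M$, but the ML plug-in code does not. For an exponential family with sufficient statistic $X$, its redundancy under regularity conditions is
\begin{equation}\label{eq:trace}
\tfrac12\tr\big(I(\ms)\cov_PX\big)\ln n+O(1),
\end{equation}
where $\ms=E_PX$ and $I$ is the Fisher information. This is shown in \cite{GR05} for $k=1$ and in \cite{HG24} for general $k$.

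\subsection{The Two Open Problems}
The first conjecture \cite[Open Problem 2]{G07} is that no other estimator removes this defect. Gr\"unwald and Kot{\l}owski \cite{GK10} proved it for $k=1$, with remainder $o(\ln n)$, for $P$ ranging over a second exponential family with the same statistic and mean-value space as $\M$. To conclude suboptimality, they assume that such a family with larger variance exists. We are not aware of a later extension.

We prove that (\ref{eq:trace}), with its $O(1)$ remainder, is a lower bound for all plug-in codes in every dimension (Theorem~\ref{thm:lower}). Its leading term persists near every $P$, including heavy-tailed ones (Theorem~\ref{thm:any}). We then replace the existence assumption by a necessary and sufficient condition on $\M$ (Theorem~\ref{thm:flat}).

The second conjecture \cite[Open Problem 3]{G07} is that predictions ``almost'' in $\M$ can achieve $\frac k2\ln n+O(1)$. The \emph{squashed} ML code of \cite{GK10} does so for $k=1$, given at least four moments and growth conditions on $\M$. Kot{\l}owski, Gr\"unwald and de Rooij \cite{KGR10} extended it to $k$ parameters, with an individual-sequence bound for bounded outcomes and almost-sure results for unbounded ones. Other lines of work use predictors that in general require a normalizing integral or a posterior: sequential NML \cite{KG11}, the related sample minmax predictor \cite{MG22}, and mixture or Shtarkov-type codes, for which even constant terms have been determined \cite{FP21,TB24,VF26}.

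We keep the simple form of the squashed code and remove the conditions. We obtain the exact expansion under two moments (Theorem~\ref{thm:squash}), and the upper bound for all sequences (Theorem~\ref{thm:guard}). Finally, where one element of $\M$ per prediction fails, two suffice in every dimension (Theorem~\ref{thm:two}). All three codes predict within distance $O(1/t)$ of $\M$ at time $t$, and by Theorem~\ref{thm:flat} this order is best possible.

\section{Notation and Definitions}
Codelengths are in nats and $|\cdot|$ is the Euclidean norm. We write $z^t=z_1,\dots,z_t$, $x=X(z)$ and $x_t=X(z_t)$. Positive constants $c,C$ do not depend on time and may change from line to line.

\begin{definition}[Exponential family]
Let $\nu$ be a $\sigma$-finite measure on the outcome space, and let $X$ be an $\reals^k$-valued statistic that is not $\nu$-a.e.\ confined to a hyperplane. Put $\psi(\eta)=\ln\int e^{\eta\cdot X}d\nu$ and $H=\{\psi<\infty\}$. The family $\M$ consists of the $\nu$-densities $M[\eta](z)=e^{\eta\cdot x-\psi(\eta)}$, $\eta\in H$. It is \emph{regular} if $H$ is nonempty and open.
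\end{definition}

All families below are regular. Discarding a null set, we assume that $X(z)$ always lies in the support of $X$. We use the following standard facts \cite{BN78}. The mean map $\nabla\psi$ is a diffeomorphism from $H$ onto the interior $\Theta$ of the convex hull of that support. Its inverse is $\eta(\mu)=\nabla\phi(\mu)$, where $\phi$ is the convex conjugate of $\psi$. With $M_\mu=M[\eta(\mu)]$, the Fisher information is $I(\mu)=\nabla^2\phi(\mu)=(\cov_{M_\mu}X)^{-1}$. Thus
\[
Q_\mu(x):=(x-\mu)^\top I(\mu)(x-\mu)
\]
has mean $k$ under $M_\mu$. The divergence $D(a\|b):=D(M_a\|M_b)=\phi(a)+\psi(\eta(b))-\eta(b)\cdot a$ satisfies
\begin{align}
\ln\big(M_a(z)/M_b(z)\big)&=D(a\|b)+(\eta(a)-\eta(b))\cdot(x-a),\label{eq:lr}\\
D(a\|b')&=D(a\|b)+D(b\|b')+(\eta(b)-\eta(b'))\cdot(a-b).\label{eq:three}
\end{align}
For compact $K\subset\Theta$ and any $r$,
\begin{equation}\label{eq:proper}
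\{b:\min_{a\in K}D(a\|b)\le r\}\ \text{ is a compact subset of }\Theta.
\end{equation}
Indeed, $\psi$ is lower semicontinuous, and Fenchel's inequality at $a+c\eta/|\eta|$, with $c$ small, gives $\psi(\eta)-\eta\cdot a\ge c|\eta|-C$ for $a\in K$.

\begin{definition}[Codes]
A \emph{prequential code} $U$ specifies densities $U_t=U(\cdot\mid z^t)$, $t\ge0$, and has length $L_U(z^n)=-\sum_{t<n}\ln U_t(z_{t+1})$. It is a \emph{plug-in code} if $U_t=M_{\bar\mu_t}$ for measurable estimators $\bar\mu_t=\bar\mu_t(z^t)\in\Theta$. It is \emph{$\epsilon_t$-close} to $\M$ if, for some such estimators, the total variation distance between $U_t$ and $M_{\bar\mu_t}$ is at most $\epsilon_t$ for all $t$ and $z^t$.
\end{definition}

\begin{definition}[Relative redundancy]
A \emph{source} is a distribution $P$ with $E_P|X|<\infty$ and $\ms:=E_PX\in\Theta$. It need not have a density. For $Z_1,Z_2,\dots$ i.i.d.\ $\sim P$, the \emph{relative redundancy} of $U$ is
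\[
\R_U(n)=\sum_{t=0}^{n-1}E_P\Big[E_P\Big[\ln\frac{M_{\ms}(Z_{t+1})}{U_t(Z_{t+1})}\,\Big|\,Z^t\Big]\Big].
\]
\end{definition}

By (\ref{eq:lr}), $M_{\ms}$ is the best element of $\M$ for $P$, and a plug-in code has
\begin{equation}\label{eq:plug}
\R_U(n)=\sum_{t=0}^{n-1}E_PD(\ms\|\bar\mu_t)\in[0,\infty].
\end{equation}

To avoid growth conditions on $\M$, we let our estimators approach the boundary of $\Theta$ only slowly. Call $\mu$ \emph{$\kappa$-tame} if the closed balls of radius $1/\kappa$ around $\mu$ and $\eta(\mu)$ lie in $\Theta$ and $H$, and on these balls the derivatives of orders $0$ to $3$ of $\phi$ and $\psi$, respectively, have norm at most $\kappa$. We fix $x_0\in\Theta$, a constant $A\ge1$ and compact sets $x_0\in K_1\subset K_2\subset\dots\subset\Theta$ such that
\begin{itemize}
\item every compact subset of $\Theta$ lies in some $K_t$;
\item every point of $K_t$ is $\kappa_t$-tame, where $\kappa_t=At^{1/10}$.
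\end{itemize}
Such sets exist for every $\M$: take any exhaustion of $\Theta$ and repeat each set often enough. For the Poisson family, $K_t=[t^{-1/20},t^{1/20}]$ will do.

\begin{definition}[Trimmed ML estimator]
Given $\gamma>0$, let $m_t=t^{-1}\sum_{i\le t}x_i\one\{|x_i|\le i^\gamma\}$. Put $\mt=m_t$ if $t\ge1$ and $m_t\in K_t$, and $\mt=x_0$ otherwise.
\end{definition}

Trimming at a growing threshold is a standard device for heavy tails; see for example \cite{BCL13}.

\section{First Result: Redundancy of Plug-In Codes}
We first let the source range over an exponential family. Its sufficient statistic is allowed to differ from $X$.

\begin{theorem}\label{thm:lower}
Let $\{P_\tau\}$ be a regular $d$-parameter exponential family with sufficient statistic $T$, indexed by $\tau=E_\tau T$, such that $X$ is integrable under each $P_\tau$. Put $\mu(\tau)=E_\tau X$ and
\[
V(\tau)=\cov_\tau(X,T)\,(\cov_\tau T)^{-1}\cov_\tau(T,X).
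\]
For every plug-in code $U$ and Lebesgue almost every $\tau$ with $\mu(\tau)\in\Theta$, the redundancy under $P_\tau$ satisfies
\[
\R_U(n)\ge\tfrac12\tr\big(I(\mu(\tau))V(\tau)\big)\ln n-O(1).
\]
In particular, if $T=X$, then (\ref{eq:trace}) is a lower bound.
\end{theorem}

\begin{proof}[Outline (the full proof is in the Appendix)]
We compare $\bar\mu_t$ with the estimator that is efficient for $\{P_\tau\}$. Deviating from that estimator costs a quadratic term and may gain a linear one. Under a smooth prior on $\tau$, the net gain is controlled by an exponential supermartingale. It is therefore bounded for almost every $\tau$.
\end{proof}

The exceptional set cannot be removed, since a constant estimator has zero redundancy at one mean. Theorem~\ref{thm:lower} is in the tradition of the almost-everywhere bounds of \cite{R86,BH98}, and \cite{GK10} derive their theorem from \cite{R86}. Our proof instead combines the supermartingale comparison familiar from prequential analysis \cite{D84} with the integration by parts behind the van Trees inequality \cite{GL95}.

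A heavy-tailed source belongs to no regular family with statistic $X$, so we perturb it in another way. Let $g_1,g_2,\dots$ enumerate the coordinates of the functions $m^{-1}X\one\{|X|\le m\}$, $m=1,2,\dots$. Given a source $P$ and $\epsilon>0$, let the $\xi_j$ be independent and uniform on $[-\epsilon2^{-j},\epsilon2^{-j}]$, and put
\[
dP_\xi\propto\exp\Big(\sum_j\xi_jg_j\Big)dP.
\]
Then $e^{-2\epsilon}\le dP_\xi/dP\le e^{2\epsilon}$. We take $\epsilon$ so small that every $P_\xi$ is a source.

\begin{theorem}\label{thm:any}
For every source $P$, every plug-in code $U$ and almost every $\xi$, the redundancy under $P_\xi$ satisfies
\[
\liminf_{n\to\infty}\frac{\R_U(n)}{\ln n}\ge\tfrac12\tr\big(I(E_{P_\xi}X)\cov_{P_\xi}X\big),
\]
where the right side is $+\infty$ if $E_P|X|^2=\infty$.
\end{theorem}

A single plug-in code matches both lower bounds.

\begin{proposition}\label{prop:tight}
Let $U$ plug in the trimmed ML estimator with $\gamma=\frac12$. Let $P$ be a source with $E_P|X|^2<\infty$, and put $s=\tr(I(\ms)\cov_PX)$. Then $\R_U(n)=\frac s2\ln n+o(\ln n)$. The remainder is $O(1)$ if $E_P|X|^2\ln(1+|X|)<\infty$, and it tends to $-\infty$ otherwise.
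\end{proposition}

In particular, the remainder in Theorem~\ref{thm:any} cannot in general be improved to $O(1)$. It remains to decide when $s$ can exceed $k$.

\begin{definition}[Flat family]
We call $\M$ \emph{flat} if, for each $\mu\in\Theta$, the function $Q_\mu$ agrees with an affine function on the support of $X$.
\end{definition}

For $k=1$, flatness means that $X$ takes only two values. Multinomial families and their products are flat. A family with unbounded $X$ is never flat, because a positive definite quadratic agrees with an affine function only on a bounded set. The non-affine part of $Q_\mu$ corresponds to the curvature term in Komaki's expansion of Bayesian predictive densities \cite{K96}.

\begin{theorem}\label{thm:flat}
(a) If $\M$ is flat, the plug-in code of Proposition~\ref{prop:tight} has $\R_U(n)=\frac k2\ln n+O(1)$ for every source.

(b) If $\M$ is not flat, there are $c_*>k/2$, a ball $B\subset\Theta$ and sources $P_\tau$, $\tau\in B$, with mean $\tau$ and bounded $X$, with the following property. Every code that is $o(1/t)$-close to $\M$, and in particular every plug-in code, has $\liminf_n\R_U(n)/\ln n\ge c_*$ under $P_\tau$ for almost every $\tau\in B$.
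\end{theorem}

\section{Second Result: Optimality of Almost Plug-In Codes}
By Theorem~\ref{thm:flat}, an optimal code must in general leave the model by an amount of order $1/t$. We give three codes that leave it by no more. The first two use the squashed densities of \cite{GK10,KGR10},
\[
M'_{t,\mu}(z)=M_\mu(z)\,\frac{1+Q_\mu(x)/(2t)}{1+k/(2t)},\qquad t\ge1.
\]

\begin{theorem}\label{thm:squash}
Let $U_0=M_{x_0}$ and $U_t=M'_{t,\mt}$, where $\mt$ is trimmed with $\gamma=\frac12$. For every source with $E_P|X|^2<\infty$,
\[
\R_U(n)=\tfrac k2\ln n+O(1).
\]
\end{theorem}

\begin{proof}[Outline (the full proof is in the Appendix)]
Squashing gains about $Q_{\ms}(x)/(2t)$, but only as long as $|x|\le\sqrt t$. Trimming at the same level makes the estimation loss depend on the same truncated second moments. The two sums cancel up to $O(1)$, and what remains is the normalization cost $\sum_t\ln(1+k/(2t))$.
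\end{proof}

To dispense with all assumptions on the data, we add a small heavy-tailed component, as Feder and Polyanskiy \cite{FP21} do for the Shtarkov code in the normal location family. Call a density $G$ a \emph{guard} if $\inf_zG(z)/M_\mu(z)>0$ for each $\mu\in\Theta$. A guard always exists: mix, with positive weights, the $M[\eta_j]$ for a dense sequence $\eta_j\in H$. This works because each $\eta\in H$ is a convex combination of finitely many $\eta_j$. Usually there is a simpler choice: any element of $\M$ if $X$ is bounded, a Cauchy distribution for the normal location family, or the probabilities $1/((x+1)(x+2))$ for the Poisson and geometric families.

\begin{definition}[Guarded squashed code]
Let $w_t=(t+1)^{-2}$. Let $\Pi_t(\mu)$ be the first point of $K_t$ on the segment from $\mu$ to $x_0$. Put $\mu_1=x_0$ and
\[
\mu_{t+1}=\begin{cases}\Pi_{t+1}\big(\frac{t\mu_t+x_{t+1}}{t+1}\big)&\text{if }|x_{t+1}|\le t^{1/8},\\ \mu_t&\text{otherwise.}\end{cases}
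\]
The code is given by $U_0=G$ and $U_t=(1-w_t)M'_{t,\mu_t}+w_tG$ for $t\ge1$.
\end{definition}

\begin{theorem}\label{thm:guard}
For every compact $K\subset\Theta$ there is a constant $C_K$ such that the guarded squashed code satisfies, for all $n\ge1$ and all sequences $z^n$,
\[
L_U(z^n)-\min_{\mu\in K}\sum_{t=1}^n-\ln M_\mu(z_t)\le\tfrac k2\ln n+C_K.
\]
Hence $\R_U(n)\le\frac k2\ln n+O(1)$ for every source.
\end{theorem}

The code does not depend on $K$, and neither the outcomes nor their running averages are restricted. A guard is unavoidable for such a bound: the case $n=1$ says that $U_0$ is one.

For i.i.d.\ data, neither a guard nor a squashing factor is needed. We can instead mix two elements of $\M$ and deal with the $k$ directions in turn. The symmetric pairs below resemble the sigma points used in filtering \cite{JU04}.

\begin{definition}[Two-point code]
Let $\mt$ be trimmed with $\gamma=\frac18$. Put $\eta=\eta(\mt)$ and $\rho=\frac12\min\{1,\operatorname{dist}(\eta,\reals^k\setminus H)\}$. Let $u_{k+1},\dots,u_{3k}$ list the signed unit vectors $\pm e_1,\dots,\pm e_k$. Put $U_0=M_{x_0}$ and, for $t=3kl+j$ with $l\ge0$ and $1\le j\le3k$,
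\[
U_t=\begin{cases}\frac12M[\eta+\delta]+\frac12M[\eta-\delta]&\text{if }j\le k,\\ (1-w_t)M[\eta]+w_tM[\eta+\rho u_j]&\text{if }j>k.\end{cases}
\]
Here $\delta=\sqrt{3k/t}\,I(\mt)^{1/2}e_j$, except that $\delta=0$ for the finitely many $t$ with $t<3k\kappa_t^3$.
\end{definition}

The last convention ensures $|\delta|\le1/\kappa_t$, so that $\eta\pm\delta\in H$.

\begin{theorem}\label{thm:two}
The two-point code satisfies $\R_U(n)\le\frac k2\ln n+O(1)$ for every source.
\end{theorem}

In each of the three codes, $U_t$ is pointwise at least $1-O(1/t)$ times an element of $\M$, uniformly in $z^t$; for the two-point code this follows from (\ref{eq:near}) below. So all three are $O(1/t)$-close to $\M$. By \cite{R86}, the coefficient $k/2$ cannot be lowered even if $P$ ranges only over $\M$.

\section{Future Work}
Theorems~\ref{thm:guard} and~\ref{thm:two} are upper bounds only, and on heavy-tailed data these codes can be much shorter than the bounds indicate. We have not found an equally simple code that combines the equality in Theorem~\ref{thm:squash} with the guarantee of Theorem~\ref{thm:guard}. It would also be of interest to list the flat families explicitly, and to analyse the two-point code for smooth models that are not exponential families.

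\appendix
\section*{Proof of Theorem~\ref{thm:lower}}
Let $B$ be a closed ball, with centre $\tau_0$, in the mean-value space of $\{P_\tau\}$. Let $\bar T_t$ be the average of $T_1,\dots,T_t$, and let $\hat\tau_t$ be its Euclidean projection onto $B$. The following lemma says that the error of $\hat\tau_t$ cannot be predicted profitably.

\begin{lemma}\label{lem:key}
There is a neighbourhood $N\subset\operatorname{int}B$ of $\tau_0$ such that, for every $c>0$ and every uniformly bounded sequence $v_t=v_t(Z^t)\in\reals^d$, for almost every $\tau\in N$,
\[
\inf_n\sum_{t=1}^nE_\tau\big[c|v_t|^2+v_t\cdot(\hat\tau_t-\tau)\big]>-\infty.
\]
\end{lemma}

\begin{proof}
Let $\theta$ be the natural parameter and $\chi$ the log-partition function of $\{P_\tau\}$, so that $\tau=\nabla\chi(\theta)$. Give $\theta$ a prior density $\pi=f^2$, where $f$ is smooth, has compact support in the preimage of $\operatorname{int}B$, and does not vanish at the preimage of $\tau_0$. Let $N$ be the image of $\{\pi>0\}$. Write $\mathbf P,\mathbf E$ for the joint law of parameter and data, and put $\tau_t^\pi=\mathbf E[\tau\mid Z^t]\in B$.

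The posterior density is proportional to $\pi(\theta)\exp(t\theta\cdot\bar T_t-t\chi(\theta))$. The gradient of this function integrates to zero, so
\[
t(\tau^\pi_t-\bar T_t)=\mathbf E[\nabla\ln\pi\mid Z^t].
\]
Projection onto $B$ does not increase distances to points of $B$. Hence $\mathbf E|\tau_t^\pi-\hat\tau_t|^2\le4t^{-2}\int|\nabla f|^2$, and
\begin{equation}\label{eq:post}
\sum_tE_\tau|\tau_t^\pi-\hat\tau_t|^2<\infty\quad\text{for almost every }\tau\in N.
\end{equation}

For some $a>0$, the expectation $E_\tau e^{a|T|}$ is bounded on $B$. Also, $T_{t+1}-\tau_t^\pi$ has conditional mean zero under $\mathbf P$. From $e^y\le1+y+y^2e^{|y|}$ we obtain a constant $C_1$ with
\[
\mathbf E\big[e^{h\cdot(T_{t+1}-\tau_t^\pi)}\mid Z^t\big]\le e^{C_1|h|^2}\qquad\text{for }|h|\le a/2.
\]
Choose $\lambda>0$ with $\lambda|v_t|\le a/2$ for all $t$ and $C_1\lambda\le c/2$. Put $W_0=0$ and
\[
W_n=\sum_{t=1}^n\Big(v_t\cdot(T_{t+1}-\tau_t^\pi)-\frac c2|v_t|^2\Big).
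\]
Then $e^{\lambda W_n}$ is a $\mathbf P$-supermartingale, and the maximal inequality gives $\mathbf P(\sup_nW_n>y)\le e^{-\lambda y}$. So $\mathbf E\sup_nW_n\le1/\lambda$, and $\sup_nE_\tau W_n<\infty$ for almost every $\tau\in N$. Under $P_\tau$, the variable $T_{t+1}$ has mean $\tau$ and is independent of $Z^t$. For these $\tau$, therefore,
\[
\inf_n\sum_{t=1}^nE_\tau\Big[\frac c2|v_t|^2+v_t\cdot(\tau_t^\pi-\tau)\Big]>-\infty.
\]
Add the inequality $\frac c2|v_t|^2+v_t\cdot(\hat\tau_t-\tau_t^\pi)\ge-|\hat\tau_t-\tau_t^\pi|^2/(2c)$ and use (\ref{eq:post}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The Laplace transform of $|X|\,dP_\tau$ with respect to $T$ is finite near the origin. So we may differentiate under the integral: $\mu(\tau)$ is smooth, with Jacobian $J(\tau)=\cov_\tau(X,T)(\cov_\tau T)^{-1}$. By a countable covering, it suffices to prove the claim near a given $\tau_0$ with $\mu(\tau_0)\in\Theta$.

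Put $\ell_\tau(\eta)=D(M_{\mu(\tau)}\|M[\eta])$ and $\eta_0=\eta(\mu(\tau_0))$. Let $F\subset H$ be a closed ball with centre $\eta_0$. The function $\ell_{\tau_0}$ vanishes at $\eta_0$ and is positive on $\partial F$. By continuity we can choose $B$ so small that, for all $\tau\in B$, we have $\eta(\mu(\tau))\in F$ and $\ell_\tau(\eta_0)\le\min_{\partial F}\ell_\tau$. Since $\ell_\tau$ is convex, it follows that $\ell_\tau\ge\ell_\tau(\eta_0)$ outside $F$. Replacing $\bar\eta_t=\eta(\bar\mu_t)$ by $\eta_0$ whenever it lies outside $F$ thus cannot increase (\ref{eq:plug}) for any $\tau\in B$. So we assume $\bar\eta_t\in F$.

Put $\hat\eta_t=\eta(\mu(\hat\tau_t))$, $u_t=\bar\eta_t-\hat\eta_t$ and $v_t=J(\hat\tau_t)^\top u_t$. The $v_t$ are bounded and do not depend on $\tau$. By (\ref{eq:three}), strong convexity of $\psi$ on $F$ and Taylor's theorem,
\begin{align*}
\ell_\tau(\bar\eta_t)-\ell_\tau(\hat\eta_t)
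&=D(M[\hat\eta_t]\|M[\bar\eta_t])+u_t\cdot(\mu(\hat\tau_t)-\mu(\tau))\\
&\ge c_0|u_t|^2+v_t\cdot(\hat\tau_t-\tau)-C|u_t||\hat\tau_t-\tau|^2\\
&\ge c|v_t|^2+v_t\cdot(\hat\tau_t-\tau)-C|\hat\tau_t-\tau|^4,
\end{align*}
with positive constants that are uniform over $\tau\in B$. We have $E_\tau|\hat\tau_t-\tau|^4\le E_\tau|\bar T_t-\tau|^4=O(t^{-2})$. Hence Lemma~\ref{lem:key} gives, for almost every $\tau\in N$,
\[
\R_U(n)\ge\sum_{t=1}^{n-1}E_\tau\ell_\tau(\hat\eta_t)-O(1).
\]
For $\tau\in\operatorname{int}B$, we have $\hat\tau_t=\bar T_t$ unless $|\bar T_t-\tau|$ exceeds a fixed constant. The fourth-moment bound then shows that $E_\tau(\hat\tau_t-\tau)(\hat\tau_t-\tau)^\top=t^{-1}\cov_\tau T+O(t^{-2})$. The function $\sigma\mapsto D(\mu(\tau)\|\mu(\sigma))$ vanishes to first order at $\tau$, where its Hessian is $J^\top IJ$. Therefore
\[
E_\tau\ell_\tau(\hat\eta_t)=\frac{\tr(IJ\cov_\tau(T)J^\top)}{2t}+O(t^{-3/2})=\frac{\tr(IV)}{2t}+O(t^{-3/2}).
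\]
Summing over $t$ completes the proof.
\end{proof}

\section*{Proof of Theorem~\ref{thm:any}}
Fix $d$ and condition on $(\xi_j)_{j>d}$. Let $T$ be a maximal subfamily of $g_1,\dots,g_d$ that is $P$-a.s.\ linearly independent modulo constants. Then $P_\xi$ ranges over an exponential family with the bounded statistic $T$. Its natural parameter is the image of $(\xi_1,\dots,\xi_d)$ under a surjective linear map, and so has a Lebesgue density. By Theorem~\ref{thm:lower} and Fubini's theorem, for almost every $\xi$ and all $d$,
\[
\liminf_n\R_U(n)/\ln n\ge\tfrac12\tr(IV_d).
\]
Here $I=I(E_{P_\xi}X)$, and $V_d$ is the matrix of Theorem~\ref{thm:lower}, or $0$ if $T$ is empty. With moments taken under $P_\xi$, for every $a\in\reals^k$,
\[
a^\top V_da=\max_{f\in\operatorname{span}(g_1,\dots,g_d)}\big(2\cov(a\cdot X,f)-\var f\big).
\]
The function $f=(a\cdot X)\one\{|X|\le m\}$ is admissible for large $d$, and gives the value $Ef^2-2E(a\cdot X)Ef+(Ef)^2$. As $m\to\infty$, this tends to $\var(a\cdot X)\in[0,\infty]$. Sum over the columns $a$ of $I^{1/2}$ to obtain the theorem. \hfill$\square$

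\section*{Proofs of Proposition~\ref{prop:tight} and Theorem~\ref{thm:flat}}
We analyse the trimmed estimator in two cases: (A) $\gamma=\frac12$ and $E|X|^2<\infty$; (B) $\gamma=\frac18$ and $P$ is any source. Put
\[
\beta_t=E\big[|X|;|X|>t^\gamma\big],\quad S_t=E\big[(X-\ms)(X-\ms)^\top;|X|\le t^\gamma\big],\quad s_t=\tr(I(\ms)S_t).
\]
Then $\beta_t\downarrow0$, and $S_t$ increases in the semidefinite order. In case (B), $s_t=O(t^{1/8})$. In case (A), $s_t$ is bounded, $\beta_t\le E|X|^2/\sqrt t$, and
\begin{equation}\label{eq:beta}
\sum_t\frac{\beta_t}{\sqrt t}=E\Big[|X|\sum_{t<|X|^2}t^{-1/2}\Big]\le2E|X|^2,
\end{equation}
so that $\sum_t\beta_t^2<\infty$. Put $b_t=t^{-1}\sum_{i\le t}\beta_i$. In both cases $b_t\to0$, and Hardy's inequality gives
\begin{equation}\label{eq:hardy}
\sum_{t\le n}b_t^2\le4\sum_{t\le n}\beta_t^2.
\end{equation}
Finally, let $\Delta_t=m_t-\ms$. Fix $r>0$ such that the closed $r$-ball around $\ms$ lies in $\Theta$, and let $\Gamma_t=\{|\Delta_t|\le r\}$. For large $t$ we have $\mt=m_t$ on $\Gamma_t$.

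\begin{lemma}\label{lem:trim}
In both cases, $P(\Gamma_t^c)=O(t^{-7/4})$, $E|\Delta_t|\le b_t+O(t^{-7/16})$, the terms $ED(\ms\|\mt)$ are bounded, and
\[
\sum_{t=1}^nED(\ms\|\mt)=\sum_{t=1}^n\frac{s_t}{2t}-\frac1{2n}\sum_{t=1}^ns_t+O\Big(1+\sum_{t=1}^n\beta_t^2\Big).
\]
In case (A), the right side equals $\sum_{t\le n}s_t/(2t)+O(1)$.
\end{lemma}

\begin{proof}
Let $Y_i=X_i\one\{|X_i|\le i^\gamma\}$. Then $|EY_i-\ms|\le\beta_i$, so $|E\Delta_t|\le b_t$. By independence,
\[
E|m_t-Em_t|^4\le Ct^{-4}\Big(\sum_{i\le t}E|Y_i|^4+\Big(\sum_{i\le t}E|Y_i|^2\Big)^2\Big)=O(t^{-7/4}).
\]
Here we used $E|Y_i|^2=O(1)$ and $E|Y_i|^4=O(i)$ in case (A), and $E|Y_i|^p=O(i^{(p-1)/8})$ in case (B). This gives the bound on $E|\Delta_t|$, and also $E|\Delta_t|^3=O(b_t^2+t^{-21/16})$. Once $b_t\le r/2$, Markov's inequality shows that $P(\Gamma_t^c)$ and $E[|\Delta_t|^2;\Gamma_t^c]$ are both $O(t^{-7/4})$.

On $\Gamma_t^c$, tameness gives $D(\ms\|\mt)=O(\kappa_t)$. On $\Gamma_t$ we use Taylor's theorem. It follows that $ED(\ms\|\mt)$ is bounded and, with $I=I(\ms)$, that
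\begin{align*}
ED(\ms\|\mt)&=\tfrac12E[\Delta_t^\top I\Delta_t]+O(b_t^2+t^{-21/16})\\
&=\frac1{2t^2}\sum_{i\le t}\tr(I\cov Y_i)+O(b_t^2+t^{-21/16}).
\end{align*}
Now $E(Y_i-\ms)(Y_i-\ms)^\top=S_i+P(|X|>i^\gamma)\ms{\ms}^\top$. So $\tr(I\cov Y_i)=s_i+O(i^{-\gamma}+\beta_i^2)$. Sum over $t$, using (\ref{eq:hardy}), the identity $\sum_{t=i}^nt^{-2}=1/i-1/n+O(i^{-2})$, and $\sum_is_i/i^2<\infty$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
By (\ref{eq:plug}) and Lemma~\ref{lem:trim},
\[
\R_U(n)=\frac s2\ln n-\sum_{t\le n}\frac{s-s_t}{2t}+O(1).
\]
Since $s_t\uparrow s$, the sum is $o(\ln n)$. As $n\to\infty$ it increases to $\frac12E[Q_{\ms}(X)\sum_{t<|X|^2}1/t]$, which is finite exactly when $E|X|^2\ln(1+|X|)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
(a) The statistic $X$ is bounded. As $Q_{\ms}$ is affine on its support, $s=E_PQ_{\ms}=E_{M_{\ms}}Q_{\ms}=k$. Apply Proposition~\ref{prop:tight}.

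(b) We first construct the sources. Choose $\mu_0$ such that $Q=Q_{\mu_0}(X)$ is not a.e.\ affine in $X$. Then $Q$ is not a.e.\ affine on $\{|X|\le R\}$ for some $R$. On this set, let $g$ be the residual of $Q$ after $L^2(M_{\mu_0})$-projection onto the affine functions of $X$. Elsewhere put $g=0$. Then $g$ is bounded, is orthogonal to $1$ and $X$, and has $E_{M_{\mu_0}}[gQ]=E_{M_{\mu_0}}g^2>0$. For small $a>0$, the density $(1+ag)M_{\mu_0}$ is at least $\frac12M_{\mu_0}$, has mean $\mu_0$, and gives $EQ>k$.

Condition this density on $\{|X|\le R'\}$. For large $R'$, the result is a source with nonsingular covariance, some mean $\tau_0$, and $\tr(I(\tau_0)\cov X)>k$. Let $\{P_\tau\}$ be the exponential family with statistic $X$ that it generates. By continuity there are $c_*>k/2$ and a closed ball $B\subset\Theta$ around $\tau_0$ on which $\frac12\tr(I(\tau)\cov_\tau X)\ge c_*$. Theorem~\ref{thm:lower} now proves (b) for plug-in codes.

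We reduce the general case to this one. Uniformly over $\tau\in B$, the densities $dP_\tau/d\nu$ and the divergences $D(P_\tau\|M_\tau)$ are bounded. Moreover, $P_\tau(u\cdot(X-\tau)\le0)\ge p$ for some $p>0$ and all unit vectors $u$. This is because $Y=u\cdot(X-\tau)$ is centred, has $|Y|\le2R'$, and so satisfies $c\le EY^2\le8R'^2P_\tau(Y<0)$.

Let $q$ be a density within total variation distance $\epsilon$ of $M_{\bar\mu}$, and put
\[
\mathcal E=E_\tau\ln(M_\tau/q)=D(P_\tau\|q)-D(P_\tau\|M_\tau)\ge-C.
\]
The event $F=\{(\eta(\bar\mu)-\eta(\tau))\cdot(X-\tau)\le0\}$ has $P_\tau(F)\ge p$. By (\ref{eq:lr}), $q(F)\le e^{-D(\tau\|\bar\mu)}+\epsilon$. Data processing gives $D(P_\tau\|q)\ge-p\ln q(F)-\ln2$. By (\ref{eq:proper}), there are therefore a compact $L\subset\Theta$ and an $\epsilon_0>0$ such that
\[
\mathcal E\ge D(\tau\|\tau_0)\qquad\text{whenever }\tau\in B,\ \bar\mu\notin L,\ \epsilon\le\epsilon_0.
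\]
If instead $\bar\mu\in L$, then $P_\tau/M_{\bar\mu}\le C$, and
\[
D(\tau\|\bar\mu)-\mathcal E=E_\tau\ln\frac q{M_{\bar\mu}}\le\int\frac{P_\tau}{M_{\bar\mu}}(q-M_{\bar\mu})_+\,d\nu\le C\epsilon.
\]
Now let $U$ be $\epsilon_t$-close to $\M$ with $\epsilon_t=o(1/t)$. Let $U'$ plug in $\bar\mu_t$ if $\bar\mu_t\in L$, and $\tau_0$ otherwise. Then $\R_U(n)\ge\R_{U'}(n)-C\sum_{t<n}\epsilon_t-O(1)=\R_{U'}(n)-o(\ln n)$, and (b) follows.
\end{proof}

\section*{Proof of Theorem~\ref{thm:squash}}
We are in case (A). Let $X$ be a fresh outcome, independent of $\mt$. For $t\ge1$, the $t$-th term of $\R_U(n)$ is finite and equals
\[
ED(\ms\|\mt)+\ln\Big(1+\frac k{2t}\Big)-Eh_t,\qquad\text{where }h_t=\ln\Big(1+\frac{Q_{\mt}(X)}{2t}\Big).
\]
By Lemma~\ref{lem:trim}, it suffices to show that $Eh_t-s_t/(2t)$ is absolutely summable. We split the expectation into three parts, for large $t$.

On $\Gamma_t^c$ we use $0\le h_t\le Q_{\mt}(X)/(2t)$. By tameness, this part is $O(\kappa_t^3t^{-1}t^{-7/4})$.

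On $\Gamma_t\cap\{|X|>\sqrt t\}$ we use $\ln(1+u/2)\le\sqrt u$, which gives $0\le h_t\le C|X|/\sqrt t$. This part is $O(\beta_t/\sqrt t)$, which is summable by (\ref{eq:beta}).

On $\Gamma_t\cap\{|X|\le\sqrt t\}$, the inequality $|\ln(1+u)-u|\le u^2$ for $u\ge0$ and the smoothness of $I$ give
\[
\Big|h_t-\frac{Q_{\ms}(X)}{2t}\Big|\le C\,\frac{1+|X|^4}{t^2}+C\,\frac{|\Delta_t|(1+|X|^2)}t.
\]
The expectations of the first term are summable, since $\sum_tt^{-2}|X|^4\one\{|X|^2\le t\}\le2|X|^2$. The second term has expectation $O(t^{-23/16})$, by independence, Lemma~\ref{lem:trim} and $b_t=O(t^{-1/2})$. Finally, the integral of $Q_{\ms}(X)/(2t)$ over this event is $P(\Gamma_t)s_t/(2t)=s_t/(2t)+O(t^{-11/4})$. \hfill$\square$

\section*{Proof of Theorem~\ref{thm:guard}}
We use a Bregman potential, as in \cite{AW01}. Fix $a\in K$. No constant below depends on $a$ or on the data. Put
\[
\ell_t=\ln\frac{M_a(z_{t+1})}{U_t(z_{t+1})},\qquad\Phi_t=tD(\mu_t\|a).
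\]
We need two preliminary facts.

First, there are $c,\epsilon>0$ with
\begin{equation}\label{eq:guard}
G(z)\ge c\,e^{\epsilon|x|}M_a(z)\qquad\text{for all }z.
\end{equation}
To see this, cover a closed $\epsilon$-neighbourhood of $\eta(K)$ by finitely many cubes in $H$, with vertices $\eta_j$. Then $\eta(a)\cdot x+\epsilon|x|\le\max_j\eta_j\cdot x$, and $G$ dominates a multiple of each $M[\eta_j]$.

Second, for large $t$ and all $\mu\in\Theta$,
\begin{equation}\label{eq:retract}
D(\Pi_t(\mu)\|a)\le D(\mu\|a).
\end{equation}
By (\ref{eq:proper}), $K_t$ eventually contains $\{b:D(x_0\|b)\le\max_{a'\in K}D(x_0\|a')\}$. At a point $b\notin K_t$, the derivative of $D(\cdot\|a)$ in the direction $x_0-b$ is, by (\ref{eq:three}),
\[
(\eta(b)-\eta(a))\cdot(x_0-b)=D(x_0\|a)-D(x_0\|b)-D(b\|a)<0.
\]
So $D(\cdot\|a)$ decreases along the segment from $\mu$ to $\Pi_t(\mu)$.

We now show that, for all $t$ beyond some $t_0$,
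\begin{equation}\label{eq:step}
\ell_t+\Phi_{t+1}-\Phi_t\le\frac k{2t}+Ct^{-13/10}.
\end{equation}
Suppose that $|x_{t+1}|>t^{1/8}$. Then $\Phi_{t+1}-\Phi_t=D(\mu_t\|a)=O(t^{1/10})$ by tameness. By (\ref{eq:guard}), $\ell_t\le C+2\ln(t+1)-\epsilon t^{1/8}$. So the left side of (\ref{eq:step}) is negative for large $t$.

Suppose that $|x_{t+1}|\le t^{1/8}$. Put $y=x_{t+1}-\mu_t$, $\mu'=\mu_t+y/(t+1)$ and $Q=Q_{\mu_t}(x_{t+1})$. Then $\mu'\in\Theta$, because $x_{t+1}$ lies in the closure of $\Theta$. By tameness, $|y|=O(t^{1/8})$ and $Q=O(t^{7/20})$, and $|\mu'-\mu_t|\le1/\kappa_t$ for large $t$. Combining (\ref{eq:lr}) and (\ref{eq:three}), and then expanding $\phi$, gives
\[
\ln\frac{M_a(z_{t+1})}{M_{\mu_t}(z_{t+1})}+(t+1)D(\mu'\|a)-\Phi_t=(t+1)D(\mu'\|\mu_t)\le\frac Q{2t}+\frac{\kappa_t|y|^3}{t^2}.
\]
On the other hand, $U_t\ge(1-w_t)M'_{t,\mu_t}$ gives
\[
\ln\frac{M_{\mu_t}(z_{t+1})}{U_t(z_{t+1})}\le2w_t+\frac k{2t}-\frac Q{2t}+\frac{Q^2}{8t^2}.
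\]
By (\ref{eq:retract}), $\Phi_{t+1}\le(t+1)D(\mu'\|a)$. Adding the two displays proves (\ref{eq:step}).

For $t<t_0$, (\ref{eq:guard}) gives $\ell_t\le C$. Also $\Phi_{t_0}\le C$ by compactness, and $\Phi_n\ge0$. Summing (\ref{eq:step}) yields $\sum_{t<n}\ell_t\le\frac k2\ln n+C_K$. For the redundancy bound, take $K=\{\ms\}$ and then expectations. These exist because each $\ell_t$ is bounded above. \hfill$\square$

\section*{Proof of Theorem~\ref{thm:two}}
We are in case (B). The $t$-th term of $\R_U(n)$ is $ED(\ms\|\mt)-g_t$, where $g_t=E\ln(U_t/M_{\mt})(Z_{t+1})$. Write $X=X(Z_{t+1})$, $y=X-\mt$ and $n_l=3kl$. We bound $g_t$ from below in the block $n_l<t\le n_{l+1}$, for large $l$.

Consider first $t=n_l+j$ with $j\le k$. We have $\delta^\top\nabla^2\psi(\eta)\delta=3k/t$ and $\kappa_t|\delta|^3=O(t^{-5/4})$. So
\[
\psi(\eta\pm\delta)-\psi(\eta)\mp\delta\cdot\mt=\frac{3k}{2t}+O(t^{-5/4}),
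\]
and hence, uniformly in the data,
\begin{equation}\label{eq:near}
\ln\frac{U_t}{M_{\mt}}\ge\ln\cosh(\delta\cdot y)-\frac{3k}{2t}-Ct^{-5/4}.
\end{equation}
Let $a_j=I(\ms)^{1/2}e_j$. On $\Gamma_t\cap\{|X|\le t^{1/8}\}$, the inequality $\ln\cosh u\ge u^2/2-u^4/12$ and the smoothness of $I^{1/2}$ give
\[
\ln\cosh(\delta\cdot y)\ge\frac{3k}{2t}\big(a_j\cdot(X-\ms)\big)^2-Ct^{-3/4}|\Delta_t|-Ct^{-3/2}.
\]
Elsewhere we use $\ln\cosh\ge0$. By Lemma~\ref{lem:trim}, $t^{-3/4}E|\Delta_t|\le b_t^2+O(t^{-19/16})$. Taking expectations, we find
\begin{equation}\label{eq:gnear}
g_t\ge\frac{3k}{2t}\big(a_j^\top S_ta_j-1\big)-C(b_t^2+t^{-19/16}).
\end{equation}

Next consider $t=n_l+j$ with $j>k$. We always have $\ln(U_t/M_{\mt})\ge-2w_t$. On $\Gamma_t$, the number $\rho$ is at least some $\rho_0>0$, and $\eta+\rho u_j$ stays in a fixed compact subset of $H$. Let
\[
F_j=\big\{|X|>n_{l+1}^{1/8},\ u_j\cdot X\ge|X|/\sqrt k\big\}.
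\]
On $\Gamma_t\cap F_j$, keeping only the second component of $U_t$ gives
\[
\ln\frac{U_t}{M_{\mt}}\ge\frac{\rho_0|X|}{\sqrt k}-C-2\ln(t+1)\ge\frac{\rho_0|X|}{2\sqrt k}.
\]
The $2k$ events $F_j$ cover $\{|X|>n_{l+1}^{1/8}\}$. Also, $\Gamma_t$ is independent of $X$ and has probability at least $\frac12$. So the sum of $g_t$ over these $2k$ steps is at least $c\beta_{n_{l+1}}-Cl^{-2}$.

We add (\ref{eq:gnear}), using the monotonicity of $S_t$ and $\sum_ja_j^\top S_{n_l}a_j=s_{n_l}$:
\begin{equation}\label{eq:block}
\sum_{n_l<t\le n_{l+1}}g_t\ge\frac{s_{n_l}}{2(l+1)}-\frac k{2l}+c\beta_{n_{l+1}}-C\sum_{n_l<t\le n_{l+1}}(b_t^2+t^{-19/16}).
\end{equation}
On the other hand, Lemma~\ref{lem:trim} and the monotonicity of $s_t$ and $\beta_t$ give
\begin{equation}\label{eq:loss}
\sum_{t\le n_L}ED(\ms\|\mt)\le\sum_{l=2}^L\frac{s_{n_l}}{2(l-1)}+C\sum_{l=1}^L\beta_{n_l}^2+C.
\end{equation}
Every $g_t$, including those in the initial blocks, is at least $-C$. Subtract (\ref{eq:block}), summed over the remaining $l<L$, from (\ref{eq:loss}). Since $s_{n_l}=O(l^{1/8})$, the terms involving $s_{n_l}$ cancel up to $O(1)$. Using (\ref{eq:hardy}) for the $b_t^2$, we obtain
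\[
\R_U(n_L+1)\le\frac k2\ln L+\sum_{l=1}^L\big(C\beta_{n_l}^2-c\beta_{n_l}\big)+O(1).
\]
Because $\beta_{n_l}\to0$, only finitely many terms of this sum are positive. This proves the bound for $n=n_L+1$. Any other $n$ adds fewer than $3k$ terms, and these are bounded above by Lemma~\ref{lem:trim} and $g_t\ge-C$. \hfill$\square$

\end{document}
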